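\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\sP}{\mathsf P}
\newcommand{\fe}{\mathfrak e}\newcommand{\fh}{\mathfrak h}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

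\title[Traveling waves with exponentially small tails]{Traveling waves with exponentially small tails\\ in a periodic metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger equation on the periodic necklace graph. Le Coz, Pelinovsky and Schneider constructed traveling pulses of amplitude $\e$ on intervals of length $O(\e^{-1})$, with a remainder $O(\e^2)$. Under the same spectral assumption, we obtain exact traveling waves on the whole graph. They are trains of exponentially distant pulses, with tails $O(e^{-\kappa/\e})$ for any $\kappa$ below an explicit number $\kappa_*$. Their frequency has to avoid a set of exponentially small measure. On intervals of length $O(\e^{-2})$ the same bound holds with no frequency excluded. For the lowest spectral band and almost all parameters, we prove that $\kappa_*$ is optimal. In particular, there is then no exponentially localized traveling wave near the pulse.
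\end{abstract}

\maketitle

\section{Introduction}

A solitary wave moving through a periodic medium is in resonance with infinitely many linear waves, so it is expected to carry oscillatory tails. One would like to know how small these tails can be in terms of the amplitude $\e$, and how far the solution can be continued.

For spatially homogeneous wave equations much is known. Modulating pulses with exponentially small tails exist on the whole line in the semilinear case \cite{GS01,Lu} and on exponentially long intervals in the quasilinear case \cite{GS08}. For Klein--Gordon breathers, the exact exponent and the generic nonvanishing of the tails were established in \cite{GGSZ}.

For pulses traveling in periodic media, the results known to us concern finite intervals and algebraic bounds. The Gross--Pitaevskii equation was treated in \cite{PS08}. For a wave equation, tails $O(\e^{2n})$ on intervals of length $\e^{-2n-1}$ were obtained in \cite{DPS}, where exponential smallness is left open. Traveling waves on periodic graphs were introduced and constructed in \cite{LPS}.

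Here we extend the waves of \cite{LPS} to the whole graph and determine the exponential size of their tails.

\subsection{The evolution model}

The necklace graph $\Gamma$ is a $2\pi$-periodic chain in which segments of length $L_1$ alternate with rings. Each ring consists of two edges of length $L_2=2\pi-L_1\in(0,2\pi)$. We place $x=0$ at the middle of a ring and consider the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+2|\psi|^2\psi=0
\end{equation}
with Neumann--Kirchhoff conditions: at each vertex $\psi$ is continuous and its outgoing derivatives add up to zero. Solutions are classical, meaning that $\psi$, $\psi_t$, $\psi_x$, $\psi_{xx}$ are continuous on each closed edge. Following \cite{LPS}, a traveling wave of speed $c_0\ne0$ and frequency $\sigma$ is a solution
\begin{equation}\label{TW}
\psi(t,x)=\phi(\xi,x)e^{i\sigma t},\qquad \xi=x-c_0t,
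\end{equation}
where $\phi$ is $2\pi$-periodic in its second argument.

A periodic function that agrees on the two edges of each ring is a function on $\T=\R/2\pi\Z$. Let $\rho=2$ on the ring $|x|<L_2/2$ and $\rho=1$ on the segment. All $L^2$ and $L^4$ norms in $x$ are taken with the weight $\rho$.

\subsection{Main results}

Let $D=\partial_x+i\ell$. The operator $H(\ell)=-D^2$ acts edgewise on functions $g$ for which $g$ and $\rho Dg$ are continuous on $\T$. For real $\ell$ it is self-adjoint in $L^2(\T)$. Its eigenvalues $\omega_m(\ell)$ are the non-flat bands of $\Gamma$. By \cite[Proposition 3.1]{LPS}, they are the roots of $\Delta(\omega)=\cos2\pi\ell$, where
\begin{equation}\label{Delta}
\Delta(\omega)=\tfrac98\cos(2\pi\sqrt\omega)-\tfrac18\cos\big(2(\pi-L_2)\sqrt\omega\big)
\end{equation}
is half the trace of the monodromy matrix. Where two bands touch, we follow the analytic branches. For a band $m_0$ and a wave number $\ell_0$, set
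\[
c_0=\omega_{m_0}'(\ell_0),\quad \sigma_0=c_0\ell_0-\omega_{m_0}(\ell_0),\quad a=\tfrac12\omega_{m_0}''(\ell_0),\quad E(p)=\omega_{m_0}(\ell_0)+c_0p .
\]

\begin{assumption}\label{ass}
We have $0<|\ell_0|<\frac12$ and $a>0$. For every $m$, all real roots $p\neq0$ of $\omega_m(\ell_0+p)=E(p)$ are simple.
\end{assumption}

This is the hypothesis of \cite[Theorem 1]{LPS} for nonzero speed. Indeed, the restriction on $\ell_0$ says exactly that $\omega_{m_0}(\ell_0)$ is a simple eigenvalue and $c_0\ne0$. For standing waves see \cite{PS17}.

Let $f$ be the corresponding eigenfunction, normalized by $f(0)>0$ and $\|f\|_{L^4}^4=a\|f\|_{L^2}^2$. The envelope equation of \cite{GPS,LPS} and its soliton are then
\begin{equation}\label{env}
aA''-A+2aA^3=0,\qquad A(X)=a^{-1/2}\sech(X/\sqrt a).
\end{equation}
For $\sigma=\sigma_0+\e^2$, Theorem 1 of \cite{LPS} gives a traveling wave with
\begin{equation}\label{core}
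\big|\phi(\xi,x)-\e A(\e\xi)f(x)e^{i\ell_0\xi}\big|\le C_0\e^2
\end{equation}
for $|\xi|\le N_0\e^{-1}$. The construction solves the equation on this interval only, and the pulse is still of order $\e$ at its ends. Two questions remain:
\begin{itemize}
\item Are there such traveling waves on the whole graph?
\item How small can their tails be?
\end{itemize}
Let $d$ be the smallest modulus of the roots $p\neq0$ in Assumption \ref{ass}, and put
\[
b_*=\tfrac\pi2\sqrt a,\qquad \kappa_*=b_*d .
\]
We measure the tails by the estimate
\begin{equation}\label{tail}
|\phi(\xi,x)|+|(\partial_\xi+\partial_x)\phi(\xi,x)|\le C_0\big(\e e^{-\mu\e|\xi|}+e^{-\kappa/\e}\big).
\end{equation}

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold, and let $0<\kappa<\kappa_*$, $\mu=1/(4\sqrt a)$, $N_0>0$. There are $\e_0,\delta,C_0>0$ such that the following holds for every $\e\in(0,\e_0)$.
\begin{enumerate}
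\item[(i)] Let $\e^{-2}\le N\le e^{\delta/\e}$. For all $\sigma$ with $|\sigma-\sigma_0-\e^2|\le\e^3$, except for a set of measure at most $e^{-\delta/\e}$, equation \eqref{NLS} has a solution \eqref{TW} on all of $\R\times\Gamma$ such that
\[
\phi(\xi+2\pi N,x)=e^{2\pi iN\ell_0}\phi(\xi,x)
\]
and \eqref{core}, \eqref{tail} hold for $|\xi|\le\pi N$.
\item[(ii)] For $\sigma=\sigma_0+\e^2$, equation \eqref{NLS} has a solution \eqref{TW} in the region $|\xi|\le N_0\e^{-2}$ which satisfies \eqref{core} and \eqref{tail} there.
\end{enumerate}
\end{theorem}

Part (ii) contains the result of \cite{LPS} for $c_0\ne0$. We do not use the uniform semigroup bounds of \cite[Assumption 4.2]{LPS}. The second theorem shows that $\kappa_*$ cannot be increased. It concerns the lowest band $\omega_1$ and the parameter set
\[
\mathcal P=\{(L_2,\ell_0)\in(0,2\pi)\times(0,\tfrac12):\ \omega_1''(\ell_0)>0\}.
\]

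\begin{theorem}\label{thm2}
The set $\mathcal P$ is open and connected. There is a real-analytic function $\Theta$ on $\mathcal P$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\ell_0\in(0,\frac12)$, we have $\Theta(L_2,\ell_0)>0$ for all small $L_2>0$.
\item[(ii)] Let $m_0=1$, let Assumption \ref{ass} hold, and let $\Theta(L_2,\ell_0)\neq0$. Fix any $\kappa>\kappa_*$ and $\mu,C_0>0$. If $\e$ is small and $|\sigma-\sigma_0-\e^2|\le\e^3$, then no solution \eqref{TW} of \eqref{NLS} in the region $|\xi|\le3\kappa\mu^{-1}\e^{-2}$ satisfies both \eqref{core} and \eqref{tail} there.
\end{enumerate}
\end{theorem}

No symmetry of the solution is assumed in (ii). In particular, (ii) excludes true solitary waves that satisfy \eqref{core} and decay, with their derivative, like $\e e^{-\mu\e|\xi|}$. In \cite{LPS}, generic nonexistence was inferred from the dimension of the center manifold, without a lower bound on the tails.

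\begin{remark}
For fixed $L_2$, the simplicity condition in Assumption \ref{ass} fails for at most countably many $\ell_0$. Indeed, away from the countably many inflection points, the tangents $\omega=c\ell-\sigma(c)$ to the bands form countably many smooth families, and $\sigma'(c)$ is the point of tangency. Two families with different points of tangency therefore meet at isolated values of $c$. Hence Theorem \ref{thm2}(ii) applies almost everywhere in $\mathcal P$.
\end{remark}

The global waves of Theorem \ref{thm1} are pulse trains. We do not decide whether a single pulse with small tails exists on the whole line, nor what happens at $\kappa=\kappa_*$.

We work in Fourier space, as was done for standing waves in \cite{PS07}. The small divisors are treated by a Newton scheme in the tradition of \cite{CW}, and frequencies are excluded by eigenvalue variation as in \cite{BB}. Two observations adapt this scheme to our problem. Truncating inside the wide spectral gaps of $\Gamma$ makes $L^2$ bounds for the inverses sufficient. Moreover, nearly resonant eigenfunctions have little mass on the pulse, so their eigenvalues are monotone in $\sigma$. The integral equation behind Theorem \ref{thm2} is a version of the one used formally in \cite{AY,HAY}. The strategy of proving nonexistence through an analytic, nontrivial Stokes constant is that of \cite{GGSZ}.

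\subsection{Organization of the paper}

Section \ref{s2} rewrites the problem in Fourier space, and Section \ref{s3} contains the resolvent estimates. Theorem \ref{thm1} is proved in Section \ref{s4} and Theorem \ref{thm2}(ii) in Section \ref{s5}. Appendix \ref{sA} describes the lowest band. Appendix \ref{sB} proves Theorem \ref{thm2}(i).

\section{Fourier formulation}\label{s2}

After reflecting $\Gamma$ we may assume $c_0>0$. Constants $C,c>0$ do not depend on $\e$, $N$ or $\sigma$. We write $Y=C(\T)$, with norm $|\cdot|_Y$, and $\|\cdot\|$ for $L^2$ norms. The Fourier transform is normalized by $u=\int\hat u(p,x)e^{ip\xi}dp$.

With $\phi=e^{i\ell_0\xi}u$ and $\sigma=\sigma_0+\e^2+\nu$, equation \eqref{NLS} becomes
\begin{equation}\label{eq}
\cL u=2|u|^2u,\qquad \cL(p)=H(\ell_0+p)-E(p)+\e^2+\nu ,
\end{equation}
where $\cL(p)$ is the symbol of $\cL$. On functions of $(\xi,x)$, the operator $D$ is $\partial_\xi+\partial_x+i\ell_0$.

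Put $\check u(\xi,x)=u(-\xi,-x)$, and likewise for functions of $(p,x)$ or of one variable. We call $u$ \emph{reversible} if $\check u=\bar u$. For such functions \eqref{eq} reads
\[
\cL u=\cN(u):=2u^2\check u .
\]
This equation is holomorphic in $(u,\nu)$. For real $\nu$ it is invariant under $u\mapsto\overline{\check u}$. The derivative $\cN'(u)v=4u\check uv+2u^2\check v$ is self-adjoint in $L^2$ when $u$ is reversible.

The flux $\rho\im(\bar fDf)$ is constant and is a nonzero multiple of $c_0$. Thus $f$ has no zeros, which justifies its normalization, and $\check f=\bar f$ by simplicity. Let $\Pi$ be the orthogonal projection onto $f$, so that $\Pi(f^2\check f)=af$, and let
\[
\cG_0(p)=\frac{\Pi}{\e^2+ap^2},\qquad u_*=\e A(\e\xi)f(x).
\]
Equation \eqref{env} says that $u_*=\cG_0\cN(u_*)$. The operator $\cG_0\cN'(u_*)$ takes values in the functions $z(\e\xi)f(x)$, and it acts on them by
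\[
Tz=(1-a\partial_X^2)^{-1}\,2aA^2(2z+\check z).
\]

\begin{lemma}\label{nondeg}
The operator $I-T$ is invertible in $L^2(\R)$, and also in the norm $\int e^{b|P|}|\hat z(P)|dP$ for $0<b<b_*$. Consequently, $I-\cG_0\cN'(u_*)$ has a uniformly bounded inverse in $L^2(\R\times\T)$.
\end{lemma}

\begin{proof}
The function $A$ is holomorphic for $|\im X|<b_*$. Hence, for each $b'<b_*$, the kernel $k$ of $T$ in Fourier variables satisfies
\begin{equation}\label{kernel}
|k(P,Q)|+|\nabla k(P,Q)|\le C(1+P^2)^{-1}e^{-b'||P|-|Q||}.
\end{equation}
So $T$ is compact in both spaces and maps both into $L^2$. If $Tz=z$, the even and odd parts of $z$ are annihilated by $-a\partial_X^2+1-6aA^2$ and $-a\partial_X^2+1-2aA^2$, respectively. The kernels of these operators are spanned by the odd function $A'$ and the even function $A$. Therefore $z=0$.
\end{proof}

\section{Linear theory}\label{s3}

In this section, operator norms are taken from $L^2(\T)$ to $Y$. For $g$ in the domain of $H(\ell)$ we have
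\begin{equation}\label{ell}
\begin{aligned}
|g|_Y&\le C\big((1+\omega_+)^{1/2}\|g\|+\|(H(\ell)-\omega)g\|\big),&&\ell,\omega\in\R,\\
\|Dg\|_{L^\infty}&\le C\big(|g|_Y+\|H(\ell)g\|\big),&&|\im\ell|\le1,
\end{aligned}
\end{equation}
where $\omega_+=\max(\omega,0)$. These are Sobolev inequalities for $e^{i\ell x}g$ on each edge, combined in the first case with $\|Dg\|^2=\langle H(\ell)g,g\rangle$.

\begin{proposition}\label{resolvent}
There is an entire operator function $B$ such that
\[
(H(\ell)-\omega)^{-1}=\frac{B(\ell,\omega)}{\Delta(\omega)-\cos2\pi\ell}.
\]
It satisfies $\|B\|\le C|\omega|^{-1/2}$ for $|\omega|\ge1$, $|\im\sqrt\omega|\le1$, $|\im\ell|\le1$. If both edges are rescaled to unit length, then $B$ is also entire in $L_2$.
\end{proposition}

\begin{proof}
Solve the differential equation for $w=e^{i\ell x}g$ by variation of constants. Periodicity of $g$ is a $2\times2$ linear system with determinant $2e^{2\pi i\ell}(\cos2\pi\ell-\Delta(\omega))$, and Cramer's rule gives $B$. The bound holds because the transfer matrices for $(w,\rho w'/\sqrt\omega)$ are bounded in the stated region.
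\end{proof}

Thus the poles of $\cL(p)^{-1}$ are the zeros of
\[
F(p)=\Delta(E(p)-\e^2-\nu)-\cos2\pi(\ell_0+p).
\]

\subsection{The bifurcating roots}

Near $p=0$, perturbation theory for a simple eigenvalue gives
\begin{equation}\label{near0}
\cL(p)^{-1}=\frac{\Pi(p)}{\e^2+\nu+ap^2+a_3p^3+O(p^4)}+O(1),
\end{equation}
with $\Pi(p)$ holomorphic and $\Pi(0)=\Pi$. For $\e=\nu=0$ there is no other pole in $(-d,d)$. Hence, for each $d'<d$,
\begin{equation}\label{low}
\|\cL(p)^{-1}-\cG_0(p)\|\le\frac{C}{\e+|p|}\quad\text{if}\quad |\re p|\le d',\ \ |\im p|\le\frac{\e}{2\sqrt a},\ \ |\nu|\le3\e^3 .
\end{equation}

\subsection{The other roots and the spectral gaps}

Let $\Lambda$ be the set of zeros of $F$ with $|\re p|\ge d/2$ and $|\im p|\le1$. Put $\varrho(p)=\min(1,\dist(p,\Lambda))$.

\begin{lemma}\label{roots}
Let $\nu$ be real with $|\nu|\le3\e^3$, and consider $p$ with $|\re p|\ge d/2$ and $|\im p|\le\e$.
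\begin{enumerate}
\item[(a)] For each $R$, we have $\|\cL(p)^{-1}\|\le C_R/\varrho(p)$ if $|p|\le R$.
\item[(b)] Fix $\eta\in(0,1)$. There is a union $\cU$ of open discs, symmetric about $\R$ and with components of diameter at most $\eta\e$, such that $\|\cL(p)^{-1}\|=o(\e^{-2})$ as $\e\to0$, uniformly for $p\notin\cU$. The number of these discs meeting any unit disc is bounded independently of $\eta$ and $\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $H(\ell)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. So each eigenvalue branch and its projection are holomorphic near the real axis \cite[Chapter VII]{Kato}. Part (a) now follows from Assumption \ref{ass}.

Take $R$ large. For $\re p\le-R$, the operator $\cL(p)$ is coercive and its inverse is bounded. On a disc of radius $5$ about a real point beyond $R$, the function $F$ differs by $O(R^{-1/2})$ from $\alpha-\cos2\pi(\ell_0+p)$, with a constant $|\alpha|\le5/4$. These functions form a compact family, and their zeros are at most double. By Hurwitz's theorem, $|F|\ge c\varrho^2$ for $\re p\ge R$, and $\Lambda$ has at most $n_0$ points in any disc of radius $2$, for some fixed $n_0$. Proposition \ref{resolvent} and (a) give
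\[
\|\cL(p)^{-1}\|\le CR^{-1/2}\varrho(p)^{-2}+C_R\,\varrho(p)^{-1}
\]
for every large $R$. Let $\cU$ consist of the discs of radius $\eta\e/(2n_0)$ centered on $\Lambda$. Since $R$ is arbitrary, (b) follows.
\end{proof}

\begin{lemma}\label{gaps}
For each large $K$ there is $R(K)\in[K/2,K]$ such that $\|\cL(p)^{-1}\|\le C$ for all real $p$ with $R(K)-c\sqrt K\le|p|\le R(K)$ and all complex $\nu$ with $|\nu|\le3\e^3$.
\end{lemma}

\begin{proof}
By \eqref{Delta}, $|\Delta(n^2/4)|=1+\frac14\sin^2(nL_2/2)$ for integers $n$. For one of any two consecutive integers, this is at least $1+\frac1{16}\sin^2(L_2/2)$. Since $\Delta$ is Lipschitz in $\sqrt\omega$, an interval $|\omega-n^2/4|\le cn$ then meets no band. Choose such an $n$ with $E(K/2)\le n^2/4\le E(K)$, and define $R(K)$ by $E(R(K))=n^2/4$. For the positive $p$ in question, the $L^2$ norm of $\cL(p)^{-1}$ is $O(K^{-1/2})$. For the negative ones $E(p)\le-2$. In both cases \eqref{ell} gives the claim.
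\end{proof}

\section{Bifurcation of traveling pulse trains}\label{s4}

We now prove Theorem \ref{thm1}. Choose $b<b_*$, $d_1\in(d/2,d)$ and $s\ge205$ such that
\begin{equation}\label{choice}
bd_1\ge\kappa(1+41/s),
\end{equation}
and set $\delta=\kappa/s$. Let $\e^{-2}\le N\le e^{\delta/\e}$ and $h=1/N$. For $u=\sum_{p\in h\Z}u_p(x)e^{ip\xi}$ we use the norm $\|u\|^2=\sum\|u_p\|^2$ and the algebra norms
\[
\|u\|_j=\sum(1+|p|)^j|u_p|_Y,\qquad \|u\|_*=\sum e^{b|p|/\e}|u_p|_Y .
\]
Let $\sP_0$ be the projection onto $|p|\le d_1$, and let $\cG=\cL^{-1}\sP_0$. By \eqref{low}, $\cG-\cG_0=O(\e^{-1})$ in all these norms. The periodized pulse is
\[
u_\#=\e S(\xi)f(x),\qquad S(\xi)=\sum_{n\in\Z}A(\e(\xi+2\pi Nn)),\qquad S_p=\frac h\e\hat A\Big(\frac p\e\Big).
\]
In particular, $\|u_\#\|_*\le C\e$.

\subsection{Construction of the pulse core}

\begin{lemma}\label{lemcore}
The operator $I-\cG_0\cN'(u_\#)$ has a uniformly bounded inverse in $\|\cdot\|$ and in $\|\cdot\|_*$. For complex $\nu$ with $|\nu|<3\e^3$, there is a solution of $u_0=\cG\cN(u_0)$ with $\|u_0-u_\#\|_*\le C\e^2$. It is holomorphic in $\nu$ and reversible for real $\nu$.
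\end{lemma}

\begin{proof}
Take $b<b'<b_*$. For $j=2,3$, the power $S^j$ differs from the periodization of $A^j$ by $O(e^{-c\e N})$ in the strip $|\im\e\xi|\le b'$. The difference is therefore $O(\e Ne^{-c\e N})=O(\e)$ in $\|\cdot\|_*$. It follows that $\|\cG_0\cN(u_\#)-u_\#\|_*\le C\e^2$.

It also follows that, up to $O(\e)$, the operator $\cG_0\cN'(u_\#)$ acts on multiples of $f$ by the matrix $(h/\e)k(P,Q)$, where $P,Q\in(h/\e)\Z$. Identify sequences with step functions. By \eqref{kernel} and Schur's test, the corresponding piecewise constant kernel defines an operator within $O(h/\e)=O(\e)$ of $T$, in both spaces of Lemma \ref{nondeg}. Its range consists of step functions, so $I-\cG_0\cN'(u_\#)$ is uniformly invertible on multiples of $f$. Since $\cG_0\cN'(u_\#)$ is uniformly bounded and takes values in such multiples, the first claim follows.

For $u_0=u_\#+v$ the equation reads
\begin{align*}
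(I-\cG_0\cN'(u_\#))v={}&\cG_0\cN(u_\#)-u_\#+(\cG-\cG_0)\cN(u_\#+v)\\
&+\cG_0[\cN(u_\#+v)-\cN(u_\#)-\cN'(u_\#)v].
\end{align*}
The right side is $O(\e^2)$ at $v=0$ and has Lipschitz constant $O(\e)$ on balls $\|v\|_*\le C\e^2$. The contraction principle gives $u_0$, and uniqueness gives reversibility.
\end{proof}

The next lemma turns concentration in $p$ into decay in $\xi$. Put
\[
\varpi(\xi)=\e e^{-\mu\e\dist(\xi,2\pi N\Z)}+e^{-\kappa/\e},\qquad \mu=1/(4\sqrt a).
\]

\begin{lemma}\label{decay}
If $\sP_0u=\cG\cN(u)$ and $\|u-u_0\|_0\le e^{-\kappa/\e}$, then
\[
|u|+|D\sP_0u|+|\partial_\xi\sP_0u|+|\partial_\xi^2\sP_0u|\le C\varpi .
\]
\end{lemma}

\begin{proof}
Take $d_1<d_2<d_3<d$, and define
\[
\chi(q)=\frac1{\sqrt\pi\,\e}\int_{-d_2}^{d_2}e^{-(q-q')^2/\e^2}dq',\qquad
\mathcal K(\xi)=\frac1{2\pi}\int_{[-d_3,d_3]\pm2i\mu\e}\chi(q)\cL(q)^{-1}e^{iq\xi}dq
\]
for $\pm\xi>0$. By \eqref{low}, $\|\mathcal K(\xi)\|\le C\e^{-1}e^{-2\mu\e|\xi|}$. The symbol of convolution with $\mathcal K$ is the Cauchy integral of $\chi\cL^{-1}$ over the horizontal sides of a rectangle. On the vertical sides $\chi=O(e^{-c/\e^2})$, and on $[-d_1,d_1]$ we have $\chi=1+O(e^{-c/\e^2})$. So the symbol equals $\cL(p)^{-1}+O(e^{-c/\e^2})$ for $|p|\le d_1$. It is $O(\e^{-2})$ for all real $p$. Since $\|(1-\sP_0)\cN(u)\|_0\le C\e^2e^{-\kappa/\e}$, we obtain
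\[
u=\mathcal K*\cN(u)+O(e^{-\kappa/\e}).
\]

Let $m(\xi)=|u(\xi,\cdot)|_Y$. From $m\le C\e S+C\e^2$ we get $m^3\le\eta\e^2m+C_\eta\e^2\varpi$ for any fixed $\eta>0$ and small $\e$. Also $\varpi(\xi')\le e^{\mu\e|\xi-\xi'|}\varpi(\xi)$. Hence
\[
\sup(m/\varpi)\le C\eta\sup(m/\varpi)+C_\eta,
\]
and so $m\le C\varpi$. For the derivatives, replace $\cL(q)^{-1}$ in $\mathcal K$ by $D\cL(q)^{-1}$ or $(iq)^j\cL(q)^{-1}$. By \eqref{ell}, the new kernels obey the same bound.
\end{proof}

\subsection{Truncation errors and small divisors}

Let $K_1=e^{\delta/\e}$ and $K_{n+1}=K_n^{5/4}$. For $n\ge1$, let $\sP_n$ be the projection onto $|p|\le R(K_n)$, with $R(K)$ from Lemma \ref{gaps}. Because we truncate inside a gap, the error is much smaller than the obvious bound $K_n^{-s}$.

\begin{lemma}\label{trunc}
Let $n\ge1$. If $u=\sP_nu$ solves $\cL u=\sP_n\cN(u)$ and $\|u\|_s\le C\e$, then
\[
\|(1-\sP_n)\cN(u)\|_0\le K_n^{-3s/2}.
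\]
\end{lemma}

\begin{proof}
Put $R'=R(K_n)-c\sqrt{K_n}$ and
\[
w(p)=(1+|p|)^s\big(1+(|p|-R')_+\big)^s,\qquad \|u\|_w=\sum w(p)|u_p|_Y .
\]
If $|p_1|\ge|p_2|,|p_3|$, then $w(p_1+p_2+p_3)\le3^sw(p_1)(1+|p_2|)^s(1+|p_3|)^s$. Hence $\|\cN(u)\|_w\le C\e^2\|u\|_w$. Lemma \ref{gaps}, applied to the modes $|p|>R'$, gives $\|u\|_w\le\|u\|_s+C\|\cN(u)\|_w$. Therefore $\|\cN(u)\|_w\le C\e^3$. Finally, $w(p)\ge cK_n^{3s/2}$ for $|p|>R(K_n)$.
\end{proof}

\begin{lemma}\label{measure}
Let $J\subset(-3\e^3,3\e^3)$ be an interval. Let $u(\nu)$, $\nu\in J$, be an analytic family of reversible functions with $\|u-u_\#\|_0\le C\e^2$ and $\|\partial_\nu u\|_0\le C\e^{-1}$. For $n\ge1$, let $\cA=\sP_n(\cL-\cN'(u))\sP_n$ on the range of $\sP_n$. Then $\|\cA^{-1}\|_{L^2\to L^2}\le K_n^{37}$ outside a subset of $J$ of measure at most $4K_n^{-34}$.
\end{lemma}

\begin{proof}
Suppose $\cA g=\lambda g$ with $\|g\|=1$ and $|\lambda|\le\e^3$. We first show that
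\begin{equation}\label{deloc}
\langle Sg,g\rangle=o(1)\quad\text{as }\e\to0,\text{ uniformly in }n,N,\nu,g .
\end{equation}
The eigenvalue equation gives $\|\cL g\|\le C\e^2$ and $\sP_0g=\cG_0\cN'(u_\#)g+O(\e)$. Moreover, $\cG_0\cN'(u_\#)(1-\sP_0)=O(\e^2)$. Indeed, $\cG_0$ is bounded for $|p|\ge d_1/2$, while the modes of $S^2$ with $|p|\ge d_1/2$ are exponentially small. Lemma \ref{lemcore} now yields $\|\sP_0g\|\le C\e$.

Fix $\eta$, and let $g_1$ be the part of $g$ with modes in the set $\cU$ of Lemma \ref{roots}. By that lemma and the bounds just obtained, $\|g-g_1\|=o(1)$. A unit interval contains at most $C(1+\eta\e/h)$ points of $\cU\cap h\Z$, and $|S_p|\le C(h/\e)e^{-|p|}$. Schur's test gives $\langle Sg_1,g_1\rangle\le C(\e+\eta)$. As $\eta$ is arbitrary, \eqref{deloc} follows.

The ordered eigenvalues of the self-adjoint operator $\cA$ are continuous and piecewise analytic in $\nu$. Whenever $|\lambda|\le\e^3$,
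\[
\partial_\nu\lambda=1-\langle\cN''(u)[\partial_\nu u,g],g\rangle\ge1-C\langle Sg,g\rangle-C\e\ge\tfrac12 .
\]
So each of them lies in $[-K_n^{-37},K_n^{-37}]$ on a set of measure at most $4K_n^{-37}$. There are $O(K_n^2)$ modes $p$, since $N\le K_1$. For each mode, $H(\ell_0+p)$ has $O(K_n^{1/2})$ eigenvalues below $CK_n$. By the min--max principle, only the first $K_n^3$ eigenvalues of $\cA$ can be less than $1$.
\end{proof}

\subsection{Solutions on the whole graph}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Let $J_0=[-\e^3,\e^3]$, $r_0=\e^3$, and $r_n=K_n^{-40}$ for $n\ge1$. We construct closed sets $J_n\subset J_{n-1}$ and functions $u_n=\sP_nu_n$ such that
\begin{equation}\label{ind}
\cL u_n=\sP_n\cN(u_n),\qquad \|u_n-u_{n-1}\|_0\le K_n^{-s-1}.
\end{equation}
Each $u_n$ will be holomorphic in the complex $2r_n$-neighborhood of $J_n$, and reversible for real $\nu$. Lemma \ref{lemcore} provides $u_0$.

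Suppose $u_0,\dots,u_{n-1}$ are known. Summing \eqref{ind} and using Cauchy's estimate, we find that on the $r_{n-1}$-neighborhood of $J_{n-1}$,
\[
\|u_{n-1}\|_s\le C\e,\qquad\|u_{n-1}-u_\#\|_0\le C\e^2,\qquad
\|\partial_\nu u_{n-1}\|_0\le\frac{C\e^2}{r_0}+\sum_{j\ge1}K_j^{39-s}\le\frac C\e ,
\]
with $C$ independent of $n$. Define
\[
\cA_n=\sP_n(\cL-\cN'(u_{n-1}))\sP_n,\qquad J_n=\{\nu\in J_{n-1}:\|\cA_n^{-1}\|_{L^2\to L^2}\le K_n^{37}\}.
\]
The real $r_{n-1}$-neighborhood of $J_{n-1}$ is an interval if $n=1$. Otherwise it has at most $K_{n-1}^{40}=K_n^{32}$ components. Lemma \ref{measure} gives $|J_{n-1}\setminus J_n|\le4K_n^{-2}$.

Let $\nu\in J_n$. By \eqref{ell} and the Cauchy--Schwarz inequality over $O(K_n^2)$ modes, the norm of $\cA_n^{-1}$ in $\|\cdot\|_0$ is at most $CK_n^{37+3/2}$. Since $\partial_\nu\cA_n=O(1)$, this norm is at most $K_n^{39}$ on the complex $2r_n$-neighborhood of $J_n$. There we solve for $v=u_n-u_{n-1}$:
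\[
v=\cA_n^{-1}\big[(\sP_n-\sP_{n-1})\cN(u_{n-1})+\sP_n\big(\cN(u_{n-1}+v)-\cN(u_{n-1})-\cN'(u_{n-1})v\big)\big].
\]
The first term in the bracket has norm at most $K_n^{-s-41}$. For $n=1$ this follows from $\|\cN(u_0)\|_*\le1$ and \eqref{choice}. For $n\ge2$ it follows from Lemma \ref{trunc}, because $K_{n-1}^{-3s/2}=K_n^{-6s/5}$ and $s\ge205$. The second term is at least quadratic in $v$. So the right side is a contraction of the ball $\|v\|_0\le K_n^{-s-1}$, which completes the induction.

The excluded set has measure at most $\sum4K_n^{-2}\le e^{-\delta/\e}$. For $\nu\in\bigcap J_n$, the sequence $u_n$ converges in $\|\cdot\|_s$ to a reversible function $u$. Each $\cL(p)$ is closed, so $\cL u=\cN(u)$. By \eqref{ell}, the series for $\partial_\xi u$, $Du$ and $D^2u$ converge uniformly, and the solution is classical.

Estimate \eqref{core} follows from $\|u-u_\#\|_0\le C\e^2$. Since $K_1^{-s}=e^{-\kappa/\e}$, we have $\|u-u_0\|_0\le e^{-\kappa/\e}$ and $\|u-u_0\|_1\le Ce^{-\kappa/\e}$. The equation and \eqref{ell} then give $|D(1-\sP_0)u|\le Ce^{-\kappa/\e}$. Together with Lemma \ref{decay}, this proves \eqref{tail}.
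\end{proof}

\subsection{Solutions for every frequency}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Take $u_0$ from Lemma \ref{lemcore} with $\nu=0$ and $N=\e^{-3}$. Fix a small $\eta>0$, and put $\varsigma(\xi)=\sech(2\eta\e\xi)$ and $\mathcal H=H^2(\R,L^2(\T))$. Let $\mathcal C$ be a contour that follows $\R$ and passes around the components of $\cU$ along their boundaries. Let $\overline{\mathcal C}$ be its complex conjugate. For $G\in\varsigma\mathcal H$, set
\[
\mathcal RG=\frac12\Big(\int_{\mathcal C}+\int_{\overline{\mathcal C}}\Big)e^{ip\xi}\cL(p)^{-1}\hat G(p)\,dp .
\]
This operator preserves reversibility, and $\cL\mathcal RG=G$ by Cauchy's theorem.

On both contours $\cL^{-1}-\cG_0=o(\e^{-2})$, by \eqref{low} and Lemma \ref{roots}. Their length in any disc of radius $\e$ is $O(\e)$. Also, $|\hat\varsigma(z)|\le C_\eta\e^{-1}e^{-|z|/\e}$ for $|\im z|\le\eta\e$. Thus the Fourier kernel of $\varsigma(\mathcal R-\cG_0)\varsigma$ is bounded by $o(\e^{-3})e^{-|q-q'|/2\e}$. By Young's inequality, this operator is $o(\e^{-2})$ from $\mathcal H$ into the space of functions $v$ with $(1+p^2)|\hat v|_Y\in L^2$. The norm of that space controls $\|v\|_{\mathcal H}$ and the suprema of $v$ and $\partial_\xi v$.

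Let $\chi$ be an even cutoff at scale $\e^{-2}$, equal to $1$ for $|\xi|\le N_0\e^{-2}$ and to $0$ for $|\xi|\ge2N_0\e^{-2}$. It suffices to find a reversible $g\in\mathcal H$ such that
\begin{equation}\label{local}
g=\varsigma^{-1}\chi\,[\cN(u_0+v)-\sP_0\cN(u_0)],\qquad v=\mathcal R(\varsigma g).
\end{equation}
For small $\eta$, Lemmas \ref{lemcore} and \ref{decay} show that $\varsigma^{-2}(\chi\cN'(u_0)-\cN'(u_*))=o(\e^2)$ on $\mathcal H$. So the linear part of the right side of \eqref{local} is $\varsigma^{-1}\cN'(u_*)\cG_0\varsigma+o(1)$. By Schur's test, the main term is within $O(\eta)$ of $\cN'(u_*)\cG_0$ in $L^2$. Its commutator with $\partial_\xi^2$ is $O(\e)$ from $\mathcal H$ to $L^2$. By Lemma \ref{nondeg}, the linearization of \eqref{local} therefore has a uniformly bounded inverse in $\mathcal H$.

The constant term in \eqref{local} is $O(e^{(4\eta N_0-bd_1)/\e})$. The quadratic and cubic terms have coefficients $O(e^{17\eta N_0/\e})$. Since $bd_1>\kappa$, for small $\eta$ the contraction principle gives a reversible solution. Using \eqref{ell} for $Dv$, it satisfies $|v|+|Dv|\le e^{-\kappa/\e}$ on the support of $\chi$. Then $u_0+v$ is the required wave.
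\end{proof}

\section{Lower bound for the tails}\label{s5}

In this section $m_0=1$ and $\nu=0$. By Lemma \ref{band} below, for $\e=0$ the only zeros of $F$ in $[-d,d]$ are a double zero at $0$ and a simple zero at $d$. For small $\e$, the latter moves to a real point $d_\e=d+O(\e^2)$. We compute the forcing of this resonant mode.

\subsection{An integral equation for the Fourier transform}

Let $\beta(p)=\frac12\sech(b_*p/\e)$. Then $\hat u_*=\beta f$, and \eqref{env} gives $2\beta*\beta*\beta=(p^2+\e^2/a)\beta$. On the plane $p_1+p_2+p_3=p$ we therefore have the probability density
\begin{equation}\label{dens}
\frac{2\beta(p_1)\beta(p_2)\beta(p_3)}{(p^2+\e^2/a)\beta(p)}\le\frac{C}{\jp p^2}\,e^{-b_*\fe/\e},
\qquad \jp p:=\e+|p|,\quad \fe:=\sum_i|p_i|-|p| ,
\end{equation}
with respect to $dp_1dp_2$. Denote the mean by $\E_p$. As $|p|/\e\to\infty$, the law of $(p_i/p)$ tends to the uniform law on the triangle where all $p_i/p\ge0$. We use this law to define $\E_p$ for $\e=0$. For $\e\ge0$, set
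\begin{gather*}
I_\e=\{|p|<d-\e\},\qquad M_\e(p)=1_{I_\e}(p)\,(p^2+\e^2/a)\,\cL(p)^{-1},\\
\cF_\e(Z)(p)=\E_p\big[W(p_1)W(p_2)\check W(p_3)\big],\qquad W=M_\e Z .
\end{gather*}
If $\e>0$ and $Z:[-d,d]\to Y$ solves $Z=\cF_\e(Z)$, then the function $w$ with $\hat w=\beta M_\e Z$ satisfies
\begin{equation}\label{weq}
\widehat{\cN(w)}=(p^2+\e^2/a)\beta\,\cF_\e(Z),\qquad \hat w=1_{I_\e}\cL^{-1}\widehat{\cN(w)} .
\end{equation}

Let $M_*=\Pi/a$ and $Z_*=f^2\check f$, so that $M_*Z_*=f$. Subscripts $\pm$ will denote even and odd parts in $p$. Put $\iota(p)=1+1_{I_\e}(p)/(d-|p|)$. From \eqref{near0} and the simplicity of $d_\e$, we have for all real $p$
\begin{equation}\label{Mbound}
\|(M_\e)_-(p)\|\le C\jp p\,\iota(p),\qquad \|(M_\e)_+(p)-M_*\|\le C\jp p^2\iota(p).
\end{equation}

\begin{lemma}\label{mean}
Let $|p|\le d+\e$ and $t_i=p_i/\jp p$. The measure $\iota(p_1)\iota(p_2)\iota(p_3)\E_p$ has density at most
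\begin{equation}\label{major}
Ce^{-b_*\fe/2\e}\Big(1+\sum_{i<j}\frac1{|t_i|+|t_j|}\Big)
\end{equation}
with respect to $dt_1dt_2$.
\end{lemma}

\begin{proof}
If $\fe\ge d/10$, use $\iota\le1+\e^{-1}$ in \eqref{dens}. Otherwise at most one $|p_i|$, say $|p_1|$, exceeds $3d/5$, and the other two factors $\iota$ are bounded. For $p_1\in I_\e$ we have both $d-|p_1|\ge\e$ and $d-|p_1|\ge|p_2|+|p_3|-\fe-\e$. Hence $(d-|p_1|)^{-1}\le(2+\fe/\e)/(|p_2|+|p_3|)$.
\end{proof}

Since $\fe/\e\ge\sum|t_i|-1$, the product of \eqref{major} with any polynomial in $t$ is uniformly bounded in $L^1\cap L^{3/2}$. This has two consequences. First, by Vitali's convergence theorem,
\begin{equation}\label{conv}
\cF_\e(Z_\e)(p_\e)\to\cF_0(Z)(p)
\end{equation}
whenever $Z_\e\to Z$ in $C([-d,d],Y)$, $p_\e\to p\ne0$ and $|p_\e|\le d+\e$. Second, for $\theta\in\{\frac34,1\}$, bounds of the form
\begin{equation}\label{parity}
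|z_-|_Y\le C\jp p^{\theta},\qquad |z_+|_Y\le C\jp p^{2\theta}
\end{equation}
pass from $z$ to $\cF_\e(Z_*+z)-Z_*$, with a new constant independent of $\e$. Indeed, by \eqref{Mbound}, $W-f$ obeys them up to a factor $\iota$. The terms linear in $W-f$ preserve parity, and the others are $O(\jp p^{2\theta})$.

If $M_\e$ is replaced by $M_*$, the derivative of $\cF_\e$ at $Z_*$ becomes
\[
T_\e z=(\cT\zeta)Z_*,\qquad\text{where}\quad M_*z=\zeta f,\quad \cT\zeta(p)=\E_p[2\zeta(p_1)+\zeta(-p_1)].
\]
Thus inverting $I-T_\e$ reduces to inverting the scalar operator $I-\cT$.

\subsection{The Stokes constant}

\begin{lemma}\label{inner}
The equation $Z_0=\cF_0(Z_0)$ has a unique continuous solution on $[-d,d]$ that is analytic near $0$ with $Z_0(0)=Z_*$. After rescaling the edges and the variable $p$ to fixed intervals, it depends analytically on $(L_2,\ell_0)$ near every point of $\mathcal P\cup(\{0\}\times(0,\frac12))$.
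\end{lemma}

\begin{proof}
By Proposition \ref{resolvent} and Lemma \ref{band}, $(d-p)M_0(p)$ extends analytically to a neighborhood of $[-d,d]$, jointly in $p/d$ and the parameters. Also $M_0(0)=M_*$. For $\e=0$ and $n\ge1$, the operator $\cT$ multiplies $p^n$ by
\[
\frac{2(2+(-1)^n)}{(n+1)(n+2)}\le\frac12 .
\]
So the implicit function theorem, in the algebra of absolutely convergent power series on a small disc, gives a unique local solution.

Suppose $Z_0$ is known on $[-p_0,p_0]$ with $p_0<d$. For $p_0\le|p|\le\min(2p_0,d)$, at most one $|p_i|$ exceeds $p_0$. The equation is then a linear Volterra equation for the pair $(Z_0(p),Z_0(-p))$. Its kernel is bounded, because integration over the other two variables gives a factor $|p|-|p_i|$, which compensates the pole of $M_0(p_i)$. The Neumann series converges uniformly, also for nearby complex parameters. Finitely many such steps reach $|p|=d$.
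\end{proof}

With $W_0=M_0Z_0$, we define
\begin{equation}\label{Theta}
\Theta=\lim_{p\uparrow d}\frac{d-p}{2\pi}\int_\T W_0(p,x)e^{ix}dx .
\end{equation}
This function is analytic by Lemma \ref{inner}. It is real, since $\overline{W_0(p,-x)}=W_0(p,x)$ by uniqueness. By Proposition \ref{resolvent},
\begin{equation}\label{nonzero}
\Theta\neq0\quad\Longrightarrow\quad B(\ell_0+d,E(d))Z_0(d)\ne0 .
\end{equation}

\begin{lemma}\label{match}
For small $\e>0$, there are solutions $Z_\e=\cF_\e(Z_\e)$ with $Z_\e\to Z_0$ uniformly on $[-d,d]$. The function $w$ in \eqref{weq} is reversible and satisfies
\begin{equation}\label{wbound}
\begin{gathered}
|w-u_*|\le C\e^{7/4},\qquad \sup_x\int|w|^4d\xi\le C\e^3,\\
\sup_{|p|\ge d-\e}|\widehat{\cN(w)}(p)|_Y\le C|\log\e|^2e^{-\kappa_*/\e}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_+=\frac32$ and $\theta_-=\frac34$. For a large $\lambda$, and for $\e\le b_*/(4\lambda)$, equip $C([-d,d],Y)$ with the norm
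\[
\|z\|_\lambda=\sum_\pm\sup_p e^{-\lambda|p|}\jp p^{-\theta_\pm}|z_\pm(p)|_Y .
\]
Functions are extended by zero outside $[-d,d]$.

\emph{Step 1: $I-T_\e$ has an inverse bounded independently of $\lambda$, for small $\e$.}
Let $\zeta-\cT\zeta=g$ on $[-d,d]$, where $\zeta$ has parity $\pm$, and write $\theta=\theta_\pm$. On the triangle, the mean of $(2\pm1)(p_1/p)^\theta$ is
\[
\frac{2(2\pm1)}{(\theta+1)(\theta+2)}=\frac{24}{35}\ \text{ or }\ \frac{32}{77}.
\]
Use $e^{\lambda|p_1|}\le e^{\lambda|p|+b_*\fe/4\e}$, the bound \eqref{dens} and dominated convergence. For a fixed large $R$ we get
\[
|\cT\zeta(p)|\le\tfrac34\jp p^\theta e^{\lambda|p|}\|\zeta\|_\lambda\qquad\text{for }|p|\ge R\e .
\]
In the variable $P=p/\e$, the operator of Lemma \ref{nondeg} satisfies $T(\beta\zeta)=\beta\cT\zeta$. Hence $(I-T)(\beta\zeta)=\beta g-1_{|p|>d}\,\beta\cT\zeta$. That lemma gives, for $|p|\le R\e$,
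\[
|\cT\zeta(p)|\le C\|\beta\zeta\|_{L^2(dP)}\le C\e^\theta\big(\|g\|_\lambda+e^{-c/\e}\|\zeta\|_\lambda\big).
\]
Together these bounds yield $\|\zeta\|_\lambda\le C\|g\|_\lambda$. Since $\cT$ is compact for $\e>0$, invertibility follows.

\emph{Step 2: comparison with $\cF_\e'(Z_0)$.}
By \eqref{Mbound}, both $M_\e-M_*$ and $M_\e Z_0-f$ are $O(\jp p\iota)$. Moreover, $|p_1|-|p|=\fe-|p_2|-|p_3|$. Hence
\begin{align*}
|(\cF_\e'(Z_0)z-T_\e z)(p)|_Y
&\le C\|z\|_\lambda e^{\lambda|p|}\,\E_p\Big[\prod_i\iota(p_i)\Big(\sum_i\jp{p_i}\Big)^{7/4}e^{\lambda\fe-\lambda|p_2|-\lambda|p_3|}\Big]\\
&\le C\|z\|_\lambda e^{\lambda|p|}\jp p^{7/4}\min\big(1,(\lambda\jp p)^{-2/3}\big),
\end{align*}
by \eqref{major} and H\"older's inequality with exponents $\frac32$ and $3$. So $\cF_\e'(Z_0)-T_\e$ has norm $O(\lambda^{-1/4})$. We fix $\lambda$ so large that $I-\cF_\e'(Z_0)$ has a uniformly bounded inverse.

\emph{Step 3: the nonlinear problem.}
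Both $Z_0-Z_*$ and $\cF_\e(Z_0)-Z_*$ obey \eqref{parity} with $\theta=1$. So the region $|p|\le\eta$ contributes $O((\eta+\e)^{1/4})$ to $\|\cF_\e(Z_0)-Z_0\|_\lambda$. The contribution of $|p|\ge\eta$ tends to zero by \eqref{conv}. Thus $\|\cF_\e(Z_0)-Z_0\|_\lambda\to0$. By \eqref{parity} with $\theta=\frac34$, the cubic polynomial $z\mapsto\cF_\e(Z_0+z)-Z_0$ has uniformly bounded coefficients. The contraction principle gives $Z_\e$ with $\|Z_\e-Z_0\|_\lambda\to0$, and uniqueness gives reversibility.

The first two bounds in \eqref{wbound} follow from $|M_\e Z_\e-f|_Y\le C\jp p^{3/4}\iota$. For the last one, use $|\hat w|_Y\le C1_{I_\e}e^{-b_*|p|/\e}\iota$ in the triple convolution. The region where all $|p_i|\ge d/2$ contributes $O(\e^{-3}e^{-3\kappa_*/2\e})$. Elsewhere one factor $\iota$ is bounded, and the other two have integrals $O(|\log\e|)$.
\end{proof}

\subsection{Comparison with an exact traveling wave}

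\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Suppose such waves exist along a sequence $\e\to0$. Replacing $\e$ by $\sqrt{\sigma-\sigma_0}=\e+O(\e^2)$ affects only the constant in \eqref{core} and \eqref{tail}, so we may take $\nu=0$. We write $\mathsf n$ for any quantity that is $O(e^{-\kappa'/\e})$ for some $\kappa'>\kappa_*$. Let $\xi_0=\kappa\mu^{-1}\e^{-2}$.

\emph{Step 1: localization.}
The difference of the values of $\psi$ on the two edges of the ring at $x=0$ vanishes at the vertices. Its squared $L^2$ norm $Q(t)$ therefore obeys $|Q'|\le C\sup|\psi|^2\,Q$, where the supremum is over the ring. By \eqref{tail}, $Q\le Ce^{-2\kappa/\e}$ at $c_0t=-2\xi_0$. By Gronwall's inequality and \eqref{tail}, this persists for $|c_0t|\le2\xi_0$.

Average $e^{-i\ell_0\xi}\phi$ over the two edges of the ring, and multiply it by $\chi(|\xi+\vartheta(x)|-\xi_0)$. Here $\chi$ is smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The function $\vartheta$ is smooth and periodic with $\vartheta'=-1$ at the vertices, so the vertex conditions are preserved. The resulting function $u$ satisfies
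\[
\cL u=G:=2|u|^2u+r,\qquad \|r\|=\mathsf n,\qquad |u-u_*|\le C\e^2,\qquad |u|\le C\e e^{-\mu\e|\xi|/2}.
\]
Both $u$ and $r$ are supported in $|\xi|\le\xi_0+C$.

By the implicit function theorem, a translation of size $O(1)$ and a phase rotation of size $O(\e)$ make $u$ orthogonal to $iu_*$ and $\partial_\xi u_*$ in the real $L^2$ product. The bounds above are preserved. The function $w$ of Lemma \ref{match} is reversible, so it has the same orthogonality. Let $\sP$ be the Fourier projection onto $I_\e$, and put
\[
v=u-w,\qquad \fh=\|(1-\sP)u\| .
\]

\emph{Step 2: low modes.}
We have $\cL^{-1}\sP-\cG_0=O(\e^{-1})$. Subtracting \eqref{weq} from the equation for $u$ gives
\[
\big\|v-\cG_0(4|u_*|^2v+2u_*^2\bar v)\big\|\le\fh+o(1)\|v\|+\mathsf n .
\]
In the variable $\e\xi$, the real-linear operator on the left does not depend on $\e$. As in Lemma \ref{nondeg}, it is Fredholm, and its kernel is spanned by $iu_*$ and $\partial_\xi u_*$. Hence $\|v\|\le C\fh+\mathsf n$. The Cauchy--Schwarz inequality in $\xi$ and \eqref{wbound} now give
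\begin{equation}\label{diff}
\sup_{p\in\R}\big\|\hat G(p)-\widehat{\cN(w)}(p)\big\|\le C\e^{3/2}\fh+\mathsf n .
\end{equation}

\emph{Step 3: intermediate modes.}
Let $R=10(d+1)$ and $d-\e\le|p|\le R$. By Lemma \ref{roots}(a), \eqref{wbound} and \eqref{diff}, the set where $\varrho(p)\ge\e^{5/2}$ contributes to $\fh$ at most
\[
C\e^{-5/4}\big(|\log\e|^2e^{-\kappa_*/\e}+\e^{3/2}\fh\big).
\]
The remaining set has measure $O(\e^{5/2})$ and lies in $|p|\ge d-\e/2$. For $p$ in this set, multiply $\hat u(q)$ by $(\sin z/z)^n$, where $z=2e(q-p)/\e$ and $n=\lceil\kappa/\e\rceil$. This factor is at most $e^{-n}$ in modulus on $I_\e$. So the product is the transform of a function with norm at most $\fh+\mathsf n$ and support in $|\xi|\le C\e^{-2}$. Evaluation at $q=p$ gives $\|\hat u(p)\|\le C\e^{-1}\fh+\mathsf n$. The remaining set therefore contributes at most $C\e^{1/4}\fh+\mathsf n$.

\emph{Step 4: high modes.}
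Fix $\eta\in(0,1)$ with $\eta\le\mu/2$, so small that $\|e^{2\eta\e|\xi|}r\|=\mathsf n$. The function $\hat u$ is entire. Lemma \ref{roots}(b) and the maximum principle on the components of $\cU$ give
\[
\|\hat u(p)\|\le o(\e^{-2})\max_{|q-p|\le\eta\e}\|\hat G(q)\|\qquad\text{for real }p,\ |p|\ge R.
\]
By the mean value inequality for $\|\hat G\|^2$,
\begin{equation}\label{high}
\|\hat u\|_{L^2(|p|\ge R)}\le o(\e^{-2})\sup_{|y|\le2\eta\e}\big\|\widehat{e^{y\xi}G}\big\|_{L^2(|p|\ge0.9R)}.
\end{equation}

Let $k_0$ be a Schwartz convolution kernel whose symbol equals $1$ for $|p|\le R/5$ and $0$ for $|p|\ge R/4$. Put $u_1=(k_0e^{-\e^2\xi^2})*u$. Then $|u_1|\le C\e e^{-\mu\e|\xi|/2}$ and $\|u-u_1\|\le C\fh+\mathsf n$. The new symbol is the old one convolved with a Gaussian of width $O(\e)$. So, up to $O(e^{-c/\e^2})$ in $L^2\cap L^\infty$, the function $e^{y\xi/3}u_1$ has its modes in $|p|\le0.3R$. Thus $e^{y\xi}|u_1|^2u_1$ contributes only $\mathsf n$ to \eqref{high}. Finally,
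\[
e^{y\xi}\big||u|^2u-|u_1|^2u_1\big|\le C\e^2|u-u_1| .
\]
Hence the left side of \eqref{high} is at most $o(1)\fh+\mathsf n$.

\emph{Step 5: the resonance.}
Steps 3 and 4 give $\fh\le C\e^{-5/4}|\log\e|^2e^{-\kappa_*/\e}$. So the right side of \eqref{diff} is $o(e^{-\kappa_*/\e})$. By \eqref{weq}, \eqref{conv} and $d_\e=d+O(\e^2)$,
\[
e^{\kappa_*/\e}\hat G(d_\e)\to d^2Z_0(d)\quad\text{in }L^2(\T).
\]
On the other hand, Proposition \ref{resolvent} gives
\[
B(\ell_0+d_\e,E(d_\e)-\e^2)\,\hat G(d_\e)=F(d_\e)\hat u(d_\e)=0 .
\]
In the limit, this contradicts \eqref{nonzero}.
\end{proof}

\appendix

\section{The lowest band}\label{sA}

\begin{lemma}\label{band}
The set $\mathcal P$ is open and connected. Let $m_0=1$ and $\e=\nu=0$. At each point of $\mathcal P\cup(\{0\}\times(0,\frac12))$, the only zeros of $F$ in $[-d,d]$ are a double zero at $0$ and a simple zero at $d$. The number $d$ is analytic in $(L_2,\ell_0)$.
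\end{lemma}

\begin{proof}
Let $L_2>0$, $\alpha_j=L_j\sqrt\omega/2$ and $\tau=\tan\alpha_1\tan\alpha_2$. Then
\[
1+\Delta=\cos^2\alpha_1\cos^2\alpha_2\,(1-2\tau)(2-\tau).
\]
On $0<\omega\le\frac14$, the function $\tau$ increases from $0$ to $1$ with positive derivative. So the top of the lowest band is a simple zero of $1+\Delta$. Also $\Delta(0)=1$, $\Delta'(0)<0$ and $\Delta'(\omega_1)\omega_1'=-2\pi\sin2\pi\ell$. Hence $\Delta'<0$ on the closed band. It follows that $\omega_1$ is analytic, that $\omega_1'>0$ on $(0,\frac12)$, and that $\omega_1''(0)>0>\omega_1''(\frac12)$.

The entire function $\Delta$ has order $\frac12$. Its zeros are eigenvalues of $H(\frac14)$, so they are positive. By the theorems of Hadamard and Gauss--Lucas, $\Delta'(\omega)=\Delta'(0)\prod(1-\omega/\zeta_j)$, with all $\zeta_j$ real and above the lowest band. Hence $\Delta'''/\Delta'>0$ on that band. Differentiate $\Delta(\omega_1(\ell))=\cos2\pi\ell$ three times. At a zero of $\omega_1''$ in $(0,\frac12)$, this gives
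\[
\omega_1'''=-4\pi^2\omega_1'-(\Delta'''/\Delta')(\omega_1')^3<0 .
\]
So there is exactly one such zero $\ell_*(L_2)$, and it is continuous in $L_2$. Thus $\mathcal P=\{0<\ell_0<\ell_*(L_2)\}$ is open and connected.

For $\ell<\ell_0$, the tangent at $\ell_0$ lies strictly below $\omega_1$, by convexity on $[0,\ell_0]$ and because $\omega_1\ge0=\omega_1(0)$. On $(\ell_0,1)$, the function $\omega_1'-c_0$ is first positive and then negative. At $\ell=1$ the tangent lies above $\omega_1(1)=0$. So the two curves cross exactly once in $(\ell_0,1)$, transversally, and the crossing is at $\ell_0+d$. Since $F(p)=\Delta(E(p))-\Delta(\omega_1(\ell_0+p))$, the claims on $\mathcal P$ follow.

For $L_2=0$ the bands are $(\ell+n)^2$, $n\in\Z$, and the roots solve $(p+n)^2+2\ell_0n=0$. The nonzero real root of least modulus is $d=1-\sqrt{2\ell_0}$, with $n=-1$. It is a simple zero of $F$, since $\frac12<\ell_0+d<1$, and it continues analytically to the root found above.
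\end{proof}

\section{The Stokes constant near the homogeneous case}\label{sB}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
At $L_2=0$ we have $a=1$, $f=1$, $W_0=Z_0=1$ and $\Theta=0$. Put $k=\sqrt{2\ell_0}$, so that $d=1-k$. We show that $\partial_{L_2}\Theta>0$ at this point.

Let $\ell=\ell_0+p$, and let $[g]_n=\frac1{2\pi}\int_\T ge^{-inx}dx$. On each edge, $-D^2W_0-EW_0=p^2Z_0$. At a vertex, $DW_0$ is twice as large on the segment as on the ring. Integration by parts gives
\[
\big((\ell+n)^2-E(p)\big)[W_0]_n+\frac1{2\pi}\int_{-L_2/2}^{L_2/2}e^{-inx}\big(D^2W_0-i(\ell+n)DW_0\big)dx=p^2[Z_0]_n .
\]
For fixed $|p|<d$, Lemma \ref{inner} gives $W_0=1+O(L_2)$ and $D^2W_0=-\ell^2+O(L_2)$. Hence $DW_0=i\ell+O(L_2)$ on the segment, and $DW_0=i\ell/2+O(L_2)$ on the ring. So the integral term equals $L_2\,\ell(n-\ell)/(4\pi)+O(L_2^2)$.

For $0\le p<d$, let $y(p)$ and $\tilde y(p)$ be the derivatives of $[W_0(p)]_{-1}$ and $[W_0(-p)]_1$ with respect to $L_2$ at $L_2=0$. Put $g_\pm(p)=(p\pm\ell_0)(1+p\pm\ell_0)/(4\pi)$. Differentiating the identity above, and using $Z_0=\cF_0(Z_0)$, we find
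\begin{align}
((1-p)^2-k^2)\,y(p)&=g_+(p)+\int_0^p(p-q)(4y+2\tilde y)(q)\,dq,\label{V1}\\
((1-p)^2+k^2)\,\tilde y(p)&=g_-(p)+\int_0^p(p-q)(2y+4\tilde y)(q)\,dq.\label{V2}
\end{align}
By Lemma \ref{inner} and \eqref{Theta}, $\tilde y$ is bounded and $(d-p)y(p)\to\partial_{L_2}\Theta$ as $p\uparrow d$.

Set $\tilde\zeta(p)=(d-p)/k^2$ and $\zeta=2/k+\tilde\zeta$. Comparing powers of $d-q$, one checks that
\begin{align*}
((1-q)^2-k^2)\zeta(q)-\int_q^d(p-q)(4\zeta+2\tilde\zeta)\,dp&=4(d-q),\\
((1-q)^2+k^2)\tilde\zeta(q)-\int_q^d(p-q)(2\zeta+4\tilde\zeta)\,dp&=2(d-q).
\end{align*}
Multiply \eqref{V1} by $\zeta$ and \eqref{V2} by $\tilde\zeta$, add, and integrate over $(0,d)$. This yields
\[
\int_0^d(d-q)(4y+2\tilde y)\,dq=\int_0^d(\zeta g_++\tilde\zeta g_-)\,dp .
\]
Letting $p\uparrow d$ in \eqref{V1}, we conclude that
\[
2k\,\partial_{L_2}\Theta\big|_{L_2=0}=g_+(d)+\int_0^d\Big(\frac2k\,g_++\frac{d-p}{k^2}\,(g_++g_-)\Big)dp .
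\]
The right side is positive, because $g_+>0$ and $g_++g_-=(p+p^2+\ell_0^2)/(2\pi)>0$.
\end{proof}

\end{document}
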